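\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pv}{\operatorname{pv}}

\title{Small moving corners for the Muskat equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Ju\'arez, G\'omez-Serrano, Haziot and Pausader on Muskat interfaces with finitely many small corners and linear growth at infinity. Each corner is evolved by the Poisson semigroup and translated rigidly, at a speed computed from the initial data.

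One energy estimate in $H^1$ controls the rest of the solution, and a maximum principle gives uniqueness. The equation is never renormalized, expanded in a series or split into frequency interactions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two fluids of different densities moving under gravity in a porous medium are separated by a free interface, whose evolution is known as the Muskat problem. With the heavier fluid below, the problem is parabolic, and a corner has exactly the critical regularity. Garc\'ia-Ju\'arez, G\'omez-Serrano, Haziot and Pausader \cite{GGHP} showed that finitely many small corners are rounded off at once, and that meanwhile they can travel a distance of order $t\log(1/t)$. This exceeds the smoothing length $t$, so the solution is not a perturbation of the linear flow.

The purpose of this paper is to prove their theorem by elementary means. The logarithm comes from a transport term whose velocity is unbounded as $t\to0$. A fixed point argument based on Duhamel's formula is sensitive to the size of this velocity, which is why it is removed in \cite{GGHP} by a nonlinear change of variables. An energy estimate only involves the derivative of the velocity, and the derivative carries no logarithm. It is then enough to move the explicit part of the solution, by one translation for each corner.

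\subsection{Presentation of the problem}
For equal viscosities and normalized physical constants, the graph $y=\eta(t,x)$ evolves by
\begin{equation*}
\partial_t\eta=\frac1\pi\int_\R\frac{\partial_x\Delta_\alpha\eta}{1+(\Delta_\alpha\eta)^2}\,d\alpha,\qquad \Delta_\alpha\eta(x):=\frac{\eta(x)-\eta(x-\alpha)}{\alpha}.
\end{equation*}
As in \cite{GGHP}, the unknown will be the slope $h=\partial_x\eta$. Set
\begin{equation*}
F(s):=\frac1{1+s^2},\qquad f^*(x,\alpha):=\frac1\alpha\int_{x-\alpha}^xf(y)\,dy.
\end{equation*}
The initial value problem is
\begin{equation}\label{muskat}
\partial_th=\cA[h]:=\lim_{R\to\infty}\frac1\pi\,\partial_x\int_{|\alpha|<R}F(h^*)\,\partial_xh^*\,d\alpha,\qquad h(0)=h_0,
\end{equation}
with the limit taken in distributions. The velocity mentioned above is $V:=V_0$, where
\begin{equation}\label{Vdef}
V_\tau[f](x):=\frac1\pi\int_\tau^\infty\big[F(f^*(x,\alpha))-F(f^*(x,-\alpha))\big]\frac{d\alpha}{\alpha},\qquad\tau\ge0.
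\end{equation}

\begin{definition}\label{def:sol}
A bounded measurable function $h:[0,\infty)\times\R\to\R$ is a \emph{solution} of \eqref{muskat} if
\begin{enumerate}
\item[(i)] $|h(t,x)-h(t,y)|\le C(|x-y|/t)^\gamma$ for some $C,\gamma>0$ and all $t>0$, $x,y\in\R$;
\item[(ii)] the improper integral $V_1[h(t)](0)$ converges for almost every $t$ and belongs to $L^1_{\rm loc}([0,\infty))$;
\item[(iii)] $h(t)=h_0+\int_0^t\cA[h(s)]\,ds$ in $\mathcal D'(\R)$ for every $t\ge0$.
\end{enumerate}
\end{definition}

Condition (ii) gives a meaning to (iii): by Lemma~\ref{lem:div}, $\cA[h]$ is the sum of $V_1[h](0)\,\partial_xh$ and a term that is defined whenever (i) holds.

The description in \cite{GGHP} involves a finite set $\cC=\{a_1,\dots,a_M\}\subset\R$ and a correction $q$ with
\begin{equation}\label{qbounds}
|q(t,x)|\lesssim\ep\,t\log(2/t)\,\Phi_{\le0}(x)\quad(t\le1),\qquad|\partial_xq|\lesssim\ep,\qquad\partial_tq=0\quad(t\ge1).
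\end{equation}
The smooth cutoff $\Phi_{\le0}:\R\to[0,1]$ equals $1$ within distance $1/4$ of $\cC$ and is supported within distance $4$ of $\cC$. The profiles lie in the sum space $Z=Z_1+Z_2$, where
\begin{align*}
\|g\|_{Z_1}&:=\sup_{t}\sum_{f\in\{g,\,x\partial_xg\}}\Big(\|f(t)\|_{L^\infty}+\sup_{k\in\Z}(2^kt)^{1/10}\|P_kf(t)\|_{L^\infty}\Big),\\
\|g\|_{Z_2}&:=\sup_{t}\sup_{k\in\Z}2^{k/2}\max\{2^kt,(2^kt)^{-1}\}^{1/10}\|P_kg(t)\|_{L^2},
\end{align*}
and $P_k$ is the Littlewood--Paley projection to frequencies of size $2^k$. As usual, elements of $Z_2$ are normalized by $g=\sum_kP_kg$. These spaces are needed only to state the theorem. We work with the scale invariant Hilbert norm
\begin{equation*}
\|w\|_{E_t}^2:=t^{-1}\|w\|_{L^2}^2+t\|\partial_xw\|_{L^2}^2.
\end{equation*}

\subsection{Statement of the main result}
We consider data $h_0=\sum_{j=1}^Mh_{j,0}$ such that, for some $p\in[1,\infty)$,
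\begin{equation}\label{data}
\begin{gathered}
\ep:=\sum_j\ep_j\le\ep_0,\qquad\text{where}\quad\ep_j:=\|h_{j,0}\|_{L^\infty}+\|(x-a_j)\partial_xh_{j,0}\|_{L^\infty},\\
\sum_j\|h_{j,0}(a_j+x)+h_{j,0}(a_j-x)\|_{L^p}\le1.
\end{gathered}
\end{equation}
The free evolution of the $j$-th corner, centered at the origin, is $U_j(t):=e^{-t|\nabla|}[h_{j,0}(a_j+\cdot)]$. The following is Theorem~1.1 of \cite{GGHP}, together with the description of the profiles given in the remarks after it.

\begin{theorem}\label{thm:main}
There is $\ep_0>0$, depending only on $\cC$, such that under \eqref{data} the problem \eqref{muskat} has exactly one solution with $\|h\|_{L^\infty}\le1$. This solution has the form
\begin{equation}\label{form}
h(t,x)=\sum_jg_j(t,x-a_j+q(t,x)),
\end{equation}
where $x\mapsto x+q(t,x)$ is a diffeomorphism, $q$ satisfies \eqref{qbounds}, and $\|g_j\|_Z\lesssim\ep$. More precisely,
\begin{equation*}
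\|U_j\|_{Z_1}\lesssim\ep,\qquad\|g_j-U_j\|_{Z_2}\lesssim\ep^2,
\end{equation*}
and $q$ is given explicitly in terms of $h_0$ by \eqref{qdef}. The implicit constants depend only on $\cC$ and $p$.
\end{theorem}

We deduce the existence part from a statement with no change of variables. Define
\begin{equation}\label{ansatz}
b_j(t):=\int_0^tV_s[h_0](a_j)\,ds,\qquad x_j(t):=a_j-b_j(t),\qquad u_j(t,x):=U_j(t,x-x_j(t)),
\end{equation}
and let $u:=\sum_ju_j$.

\begin{theorem}\label{thm:rigid}
There are absolute constants $\ep_0,C>0$ such that under \eqref{data} the problem \eqref{muskat} has a solution with
\begin{equation*}
\sup_{t>0}\|h(t)-u(t)\|_{E_t}\le C\ep^3.
\end{equation*}
\end{theorem}

\begin{remark}
The uniqueness assertion contains that of \cite{GGHP}. By Bernstein's inequality, every $g\in Z$ is bounded by $C\|g\|_Z$ and satisfies (i) with $\gamma=1/10$. So every function of the form \eqref{form}, with any admissible $q$ and any small profiles $g_j\in Z$, is bounded by $1$ and satisfies (i). It is $h$ that is unique, and not its representation \eqref{form}.
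\end{remark}

\begin{remark}
As in \cite{GGHP}, the exponent $p$ enters the constants through $\int_1^\infty\alpha^{-1-1/p}\,d\alpha$. It does not affect $\ep_0$. The constants of Theorem~\ref{thm:rigid} depend neither on $p$ nor on the number and position of the corners.
\end{remark}

\begin{remark}
If $h_0$ has one-sided limits $s_\pm$ at $a_j$, then \eqref{ansatz} gives
\begin{equation*}
x_j(t)=a_j+\frac1\pi\Big(\frac1{1+s_+^2}-\frac1{1+s_-^2}+o(1)\Big)\,t\log\frac1t\qquad\text{as }t\to0.
\end{equation*}
\end{remark}

\subsection{Historical considerations}
Local well-posedness of the contour equation in Sobolev spaces was proved by C\'ordoba and Gancedo \cite{CG07}. For rougher subcritical data see Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV} and Alazard and Lazar \cite{AL}. At critical regularity there are results in the Wiener algebra \cite{CCGS}, in $H^{3/2}$ \cite{CL,AN} and in Besov spaces \cite{Ng,AMW}. None of these spaces contains a corner. Cameron \cite{Cam} and Chen, Nguyen and Xu \cite{CNX} allow discontinuous slopes, for bounded and square integrable interfaces respectively. Self-similar solutions issuing from one small symmetric corner were constructed in \cite{GGNP}. Theorem~\ref{thm:main} is due to \cite{GGHP}, and we know of no other proof of it.

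Several of our ingredients come from these works. From \cite{GGHP} we take the description of the solution as a shifted free evolution plus a remainder, the truncation of the velocity at $|\alpha|=t$, and the use of the $L^p$ hypothesis to control the velocity at infinity. The transport--diffusion structure of the slope equation is used in \cite{CG09,CGSV,Cam}, and the oscillation of the velocity is estimated in \cite[Section~5]{Cam} much as in the last step of Lemma~\ref{lem:drift}. Formula \eqref{quasi} is a version of the paralinearization in \cite{AL}, where it is also observed that the transport term is of lower order in energy estimates. Our uniqueness proof is a weighted form of the $L^\infty$ estimate for the difference of two interfaces found in \cite{CGSV,CNX}. What is added here is the observation that the rigid ansatz \eqref{ansatz} is accurate enough to close a scale invariant energy estimate from $t=0$.

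\subsection{Outline of the paper}
In Section~\ref{sec:prelim} we write the equation in transport--diffusion form and estimate the free evolution. In Section~\ref{sec:V} we show that $V-\dot b_j$ grows at most logarithmically in $|x-x_j|/t$. Since $\partial_xu_j$ decays like $|x-x_j|^{-1}$, the error $(V-\dot b_j)\partial_xu_j$ made by translating rigidly is square integrable, with the correct scaling. Section~\ref{sec:energy} contains the energy estimate. In Section~\ref{sec:proof} we construct the solution, put it in the form \eqref{form} and prove uniqueness.

No earlier result on the Muskat equation is used. Besides basic Fourier analysis and the theorems of Cauchy--Lipschitz and Arzel\`a--Ascoli, we need the embedding $H^{1/2}(\R)\subset L^4(\R)$, interpolation between $L^2$ and $H^1$, and the boundedness on $L^2$ of the Hardy--Littlewood maximal operator $\mathcal M$.

\section{Preliminaries}\label{sec:prelim}

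From now on, constants in $\lesssim$ are absolute unless a dependence is indicated, and $\ep>0$ is smaller than a suitable absolute constant. We write $\|\cdot\|_r$ for the $L^r$ norm, $f'=\partial_xf$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\delta_\alpha f(x)=f(x)-f(x-\alpha)$. Note that
\begin{equation*}
\partial_xf^*=\frac{\delta_\alpha f}{\alpha},\qquad f-f^*=\int_0^1\delta_{\theta\alpha}f\,d\theta.
\end{equation*}
We will repeatedly use the elementary bounds
\begin{gather}
|f^*|\le|\alpha|^{-1/2}\|f\|_2,\qquad|f-f^*|\le|\alpha|^{1/2}\|f'\|_2,\qquad\|f\|_\infty^2\le\|f\|_2\|f'\|_2,\label{el1}\\
|f^*(x,\alpha)-f^*(y,\alpha)|\le2\|f\|_\infty\min\{1,|x-y|/|\alpha|\},\label{el2}\\
|F(r)-F(s)|\le|r-s|\min\{1,|r+s|\}.\label{el3}
\end{gather}
The divided differences $G_n(r,s):=\int_0^1F^{(n)}(s+\theta(r-s))\,d\theta$ are bounded, as are their derivatives.

\subsection{Reformulation of the problem}
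We need two forms of the equation. The first applies to every solution. Let $\Psi(r,s):=(r-s)F(s)$ and
\begin{equation*}
N[f](x):=\frac1\pi\int_\R\Big[\Psi(f(x),f^*(x,\alpha))-\mathbf 1_{|\alpha|>1}\Psi(f(x),f^*(0,\alpha))\Big]\frac{d\alpha}\alpha.
\end{equation*}

\begin{lemma}\label{lem:div}
Suppose that $|f|\le A$, that $|\delta_\alpha f|\le A(|\alpha|/t)^\gamma$, and that $V_1[f](0)$ converges. Then
\begin{equation}\label{Nbound}
|N[f](x)|+|V[f](x)-V_1[f](0)|\lesssim_{A,\gamma}\log(2+1/t)+\log(2+|x|).
\end{equation}
Moreover $\cA[f]=\partial_xB[f]$, where
\begin{equation}\label{flux}
\begin{split}
B[f]&:=V_1[f](0)\,f+N[f]\\
&\phantom{:}=\lim_{R\to\infty}\frac1\pi\int_{1/R<|\alpha|<R}\Big[\Psi(f,f^*)+\mathbf 1_{|\alpha|>1}\big(f^*F(f^*)\big)(0,\alpha)\Big]\frac{d\alpha}\alpha,
\end{split}
\end{equation}
and the limit is locally uniform in $x$.
\end{lemma}

\begin{proof}
The bracket in $N[f]$ is $O(\min\{1,(|\alpha|/t)^\gamma\})$ for $|\alpha|<1$. By \eqref{el2} it is $O(\min\{1,|x|/|\alpha|\})$ for $|\alpha|>1$. The same bounds hold for the integrand of $V[f](x)-V_1[f](0)$ with respect to $d\alpha/\alpha$. This gives \eqref{Nbound} and the limit in \eqref{flux}. Next, $\partial_xf^*=(f-f^*)/\alpha-\partial_\alpha f^*$, so
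\begin{equation*}
\int_{|\alpha|<R}F(f^*)\,\partial_xf^*\,d\alpha=\int_{|\alpha|<R}\Psi(f,f^*)\frac{d\alpha}\alpha-\big[\arctan f^*\big]_{\alpha=-R}^{\alpha=R}.
\end{equation*}
The $x$-derivative of the last term is $O(A/R)$, and the second term under the integral in \eqref{flux} does not depend on $x$. Hence $\cA[f]=\partial_xB[f]$.
\end{proof}

The second form holds in the space $X$ defined by the norm $\|f\|_X:=\|f\|_\infty+\|f'\|_2$. On $X$, the function $|\nabla|f=\frac1\pi\pv\int\alpha^{-2}\delta_\alpha f\,d\alpha$ is the Hilbert transform of $f'$, and the principal value converges in $L^2$ by Plancherel's theorem.

\begin{lemma}\label{lem:quasi}
If $f\in X$ and $V_1[f](0)$ converges, then
\begin{equation}\label{quasi}
\cA[f]=V[f]f'-F(f)|\nabla|f+\cR[f],
\end{equation}
where $\cR:X\to L^2$ is Lipschitz on bounded sets. Moreover,
\begin{equation}\label{quasibounds}
\|\partial_xV[f]\|_2\lesssim\|f\|_X^2,\qquad\|\cR[f]\|_{H^1}\lesssim\|f\|_X\big(\|f\|_\infty+\|f'\|_{H^{1/2}}\big)^2.
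\end{equation}
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $G$ on $\R^2$, let
\begin{equation*}
\cR_G[f]:=\frac1\pi\int_\R G(f,f^*)\,(f-f^*)\,\delta_\alpha f\,\frac{d\alpha}{\alpha^2}.
\end{equation*}
We estimate it by Hedberg's argument \cite{Hed,MS}. Both $|\delta_\alpha f|$ and $|f-f^*|$ are at most $\omega_f:=2\min\{\|f\|_\infty,|\alpha|\mathcal Mf'\}$, and $\int\omega_f^2\,\alpha^{-2}d\alpha=16\|f\|_\infty\mathcal Mf'$. By Cauchy--Schwarz and the maximal inequality,
\begin{equation*}
\Big\|\int_\R\omega_f\,\omega_g\,\frac{d\alpha}{\alpha^2}\Big\|_2\lesssim\|f\|_X\|g\|_X.
\end{equation*}
Thus $\|\cR_G[f]\|_2\lesssim\|f\|_X^2\sup|G(f,f^*)|$. Varying one of the three factors at a time shows that $\cR_G:X\to L^2$ is Lipschitz on bounded sets.

Now take $G(r,s):=F'(s)+G_1(r,s)$ and $\cR:=\cR_G$. By the chain rule,
\begin{align*}
\frac{\partial_x\Psi(f,f^*)}\alpha&=\frac{F(f^*)}\alpha f'+\big[-F(f)+G(f,f^*)(f-f^*)\big]\frac{\delta_\alpha f}{\alpha^2},\\
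\frac{\partial_xF(f^*)}\alpha&=\big[F'(f)-G_2(f,f^*)(f-f^*)\big]\frac{\delta_\alpha f}{\alpha^2}.
\end{align*}
Integrate over $1/R<|\alpha|<R$ and let $R\to\infty$. By Lemma~\ref{lem:div}, the first identity gives \eqref{quasi}. The second gives $\partial_xV[f]=F'(f)|\nabla|f-\cR_{G_2}[f]$, and with it the first bound in \eqref{quasibounds}.

Since $G(0,0)=0$, we have $\|G(f,f^*)\|_X\lesssim\|f\|_X$ uniformly in $\alpha$. In particular $\|\cR[f]\|_2\lesssim\|f\|_X^3$. Let $A:=\|f\|_\infty+\|f'\|_{H^{1/2}}$. The embedding $H^{1/2}\subset L^4$ and Plancherel's theorem give
\begin{equation*}
\|\delta_\alpha f\|_\infty\lesssim A\min\{1,|\alpha|^{3/4}\},\qquad\|\partial_x\delta_\alpha f\|_2\lesssim A\min\{1,|\alpha|^{1/2}\},
\end{equation*}
and by averaging the same holds with $f-f^*$ in place of $\delta_\alpha f$. By the product rule,
\begin{equation*}
\big\|\partial_x\big[G(f,f^*)(f-f^*)\delta_\alpha f\big]\big\|_2\lesssim\|f\|_XA^2\min\{1,|\alpha|^{5/4}\}.
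\end{equation*}
This is integrable against $\alpha^{-2}d\alpha$, which proves the second bound.
\end{proof}

\subsection{The free evolution}
The first hypothesis in \eqref{data} implies
\begin{equation}\label{corner}
|\delta_\alpha h_{j,0}(x)|\lesssim\ep_j\frac{|\alpha|}{|\alpha|+|x-a_j|}.
\end{equation}
Indeed, use the bound on $h_{j,0}'$ if $|\alpha|<|x-a_j|/2$, and the bound on $h_{j,0}$ otherwise.

\begin{lemma}\label{lem:free}
We have $\|U_j\|_{Z_1}\lesssim\ep_j$ and, for $t>0$ and $\sigma\in\R$,
\begin{gather}
|U_j|\le\ep_j,\qquad|U_j'|+t|U_j''|\lesssim\frac{\ep_j}{t+|x|},\label{free1}\\
\|U_j(t)-U_j(0)\|_2\lesssim\ep_jt^{1/2},\qquad\|U_j(t,\cdot+\sigma)-U_j(t)\|_{E_t}\lesssim\ep_j|\sigma|/t.\label{free2}
\end{gather}
\end{lemma}

\begin{proof}
The Poisson kernel $\mathcal P_t(\alpha)=t/(\pi(t^2+\alpha^2))$ is positive with mass one, and its derivatives have mean zero. So $|U_j|\le\ep_j$, and for $n=1,2$ we get from \eqref{corner} that
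\begin{equation*}
|\partial_x^nU_j(t,x)|\lesssim\ep_j\int_\R|\mathcal P_t^{(n)}(\alpha)|\min\{1,|\alpha|/|x|\}\,d\alpha\lesssim\ep_jt^{-n}\min\{1,t/|x|\}.
\end{equation*}
This is \eqref{free1}. It yields $\|\partial_tU_j\|_2=\|U_j'\|_2\lesssim\ep_jt^{-1/2}$ and $\|U_j'\|_{E_t}\lesssim\ep_j/t$, and \eqref{free2} follows by integration. Finally, both $f=U_j$ and $f=xU_j'$ satisfy $\|f\|_\infty+t\|f'\|_\infty\lesssim\ep_j$. Hence $\|P_kf\|_\infty\lesssim\ep_j\min\{1,(2^kt)^{-1}\}$, which gives the bound in $Z_1$.
\end{proof}

\section{The velocity field $V$}\label{sec:V}

We first check that the velocity is finite. Let
\begin{equation*}
\cH:=\{f\in h_0+L^2:\ f'\in L^2\}=\sum_jU_j(1,\cdot-a_j)+H^1\subset X,
\end{equation*}
an affine space that we equip with the $H^1$ distance.

\begin{lemma}\label{lem:finite}
(a) For $\tau>0$ the integral $V_\tau[h_0]$ converges absolutely, and
\begin{equation*}
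\|V_\tau[h_0]\|_\infty\lesssim_{\cC,p}\ep\log(2+1/\tau).
\end{equation*}

(b) The maps $V:\cH\to L^\infty$ and $\cA:\cH\to L^2$ are Lipschitz on bounded sets.

(c) If a bounded sequence $f_n$ in $\cH$ converges pointwise to $f\in\cH$, then $\cA[f_n]\to\cA[f]$ weakly in $L^2$.
\end{lemma}

\begin{proof}
(a) Let $\alpha\ge1$. The sum $h_{j,0}^*(a_j,\alpha)+h_{j,0}^*(a_j,-\alpha)$ is the mean of $h_{j,0}(a_j+y)+h_{j,0}(a_j-y)$ over $0<y<\alpha$. H\"older's inequality, \eqref{data} and \eqref{el2} give the first bound below, and \eqref{corner} gives the second:
\begin{align*}
|h_0^*(x,\alpha)+h_0^*(x,-\alpha)|&\lesssim_\cC\alpha^{-1/p}+\min\{1,\langle x\rangle/\alpha\},\\
|h_0^*(x,\alpha)-h_0^*(x,-\alpha)|&\lesssim_\cC\ep\min\{1,\alpha/\langle x\rangle\}.
\end{align*}
By \eqref{el3}, the bracket in \eqref{Vdef} is $\lesssim_\cC\ep\alpha^{-1/p}+\ep\min\{\alpha/\langle x\rangle,\langle x\rangle/\alpha\}$. For $\alpha<1$ it is $O(\ep^2)$. Now integrate.

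(b) For $f\in\cH$, \eqref{el1} gives
\begin{equation}\label{Vfinite}
|V[f]-V_1[f]|\lesssim\|f'\|_2,\qquad|V_1[f]-V_1[h_0]|\lesssim\|f-h_0\|_2,
\end{equation}
so $V[f]$ is bounded. Let $f,g$ lie in a bounded subset of $\cH$ and put $v=f-g$. By \eqref{el1}, the difference $F(f^*)-F(g^*)=v^*G_1(f^*,g^*)$ is $O(|\alpha|^{-1/2}\|v\|_2)$. It is also within $O(|\alpha|^{1/2}\|v\|_{H^1})$ of $vG_1(f,g)$, which does not depend on $\alpha$. Using the first bound for $|\alpha|>1$ and the second for $|\alpha|<1$ shows that $V$ is Lipschitz. The claim for $\cA$ follows from \eqref{quasi}.

(c) Since $|f_n^*-f^*|=O(|\alpha|^{-1/2})$ uniformly in $n$, dominated convergence gives $V_1[f_n](0)\to V_1[f](0)$. With the bounds in the proof of Lemma~\ref{lem:div}, it also gives $N[f_n]\to N[f]$ in $L^1_{\rm loc}$. Thus $\cA[f_n]\to\cA[f]$ in distributions, and the sequence is bounded in $L^2$ by (b).
\end{proof}

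In particular \eqref{ansatz} makes sense. By Lemma~\ref{lem:free}, $u$ is a $C^1$ curve in $\cH$ for $t>0$, with
\begin{equation}\label{ueq}
\partial_tu=-|\nabla|u+\sum_j\dot b_ju_j'.
\end{equation}
The next lemma is the reason for our choice of $b_j$.

\begin{lemma}\label{lem:drift}
Let $t>0$ and $f=u(t)+w$ with $\|w\|_{E_t}\le\ep$. Then, for all $j$ and $x$,
\begin{equation}\label{drift}
\|f\|_\infty+t^{1/2}\|f'\|_2\lesssim\ep,\qquad|V[f](x)-\dot b_j(t)|\lesssim\ep^2\log\Big(2+\frac{|x-x_j(t)|}t\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{free1} and \eqref{el1}. For the second, we compare the averages of $f$ based at $x_j$ with those of $h_0$ based at $a_j$.

\textbf{Step 1.} Let $i\ne j$ and $d:=|a_i-a_j|$. By \eqref{el2} and \eqref{el3},
\begin{equation*}
|\dot b_i(s)-\dot b_j(s)|\lesssim\ep^2\int_s^\infty\Big(\frac d\alpha\Big)^{1/2}\frac{d\alpha}\alpha\lesssim\ep^2\Big(\frac ds\Big)^{1/2}.
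\end{equation*}
As $\ep$ is small, $|b_i(t)-b_j(t)|\le(td)^{1/2}\le(t+d)/2$. If $|\alpha|\ge t$ and $y$ lies between $a_j$ and $x_j+b_i=a_j+b_i-b_j$, it follows that
\begin{equation*}
|\alpha|+|y-a_i|\ge(|\alpha|+d)/2\ge(|\alpha|d)^{1/2}.
\end{equation*}
By \eqref{corner}, $|\partial_yh_{i,0}^*(y,\alpha)|\lesssim\ep_i(|\alpha|d)^{-1/2}$ for these $y$. Therefore
\begin{equation}\label{relative}
|h_{i,0}^*(x_j+b_i,\alpha)-h_{i,0}^*(a_j,\alpha)|\lesssim\ep_i(t/|\alpha|)^{1/2}\qquad\text{for }|\alpha|\ge t.
\end{equation}
For $i=j$ the left side vanishes.

\textbf{Step 2.} By \eqref{free2}, $\|f-\sum_ih_{i,0}(\cdot+b_i)\|_2\lesssim\ep t^{1/2}$. Together with \eqref{el1} and \eqref{relative}, this gives
\begin{equation*}
|f^*(x_j,\alpha)-h_0^*(a_j,\alpha)|\lesssim\ep(t/|\alpha|)^{1/2}\qquad\text{for }|\alpha|\ge t.
\end{equation*}
Since $\dot b_j=V_t[h_0](a_j)$, we conclude from \eqref{el3} that $|V_t[f](x_j)-\dot b_j|\lesssim\ep^2$.

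\textbf{Step 3.} Finally, by \eqref{el1}--\eqref{el3},
\begin{equation*}
|V[f](x)-V_t[f](x_j)|\lesssim\ep^2\int_0^t\Big(\frac\alpha t\Big)^{1/2}\frac{d\alpha}\alpha+\ep^2\int_t^\infty\min\Big\{1,\frac{|x-x_j|}\alpha\Big\}\frac{d\alpha}\alpha,
\end{equation*}
which is $\lesssim\ep^2\log(2+|x-x_j|/t)$.
\end{proof}

\section{The full nonlinearity}\label{sec:energy}

If $u+w$ solves the equation, the left side of \eqref{energy} below is formally $t\frac d{dt}\|w\|_{E_t}^2$.

\begin{lemma}\label{lem:energy}
There is an absolute constant $C_0$ such that, for $t>0$ and $w\in H^2$ with $\|w\|_{E_t}\le\ep$,
\begin{equation}\label{energy}
2t\big\langle\cA[u+w]-\partial_tu,\,w\big\rangle_{E_t}+t\|w'\|_2^2-t^{-1}\|w\|_2^2\le-\tfrac12\|w\|_{E_t}^2+C_0\ep^6.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=u(t)+w$ and $V=V[f]$. By \eqref{quasi} and \eqref{ueq},
\begin{equation}\label{weq}
\cA[f]-\partial_tu=-|\nabla|w+Vw'+\sum_j(V-\dot b_j)u_j'+(1-F(f))|\nabla|f+\cR[f].
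\end{equation}
Composing $f$, $u_j$ and $w$ with the dilation $x\mapsto tx$ dilates each term on the right and multiplies it by $t$. It also turns $E_t$ into $H^1$, and the bounds \eqref{free1} and \eqref{drift} into their versions at time $1$. We use no other information on $u_j$ and $\dot b_j$, so we may assume $t=1$. Put $D:=\|w\|_{H^{3/2}}$. Then
\begin{equation*}
\|w\|_{H^1}\le\min\{\ep,D\},\qquad\|f\|_X\lesssim\ep,\qquad\|f'\|_{H^{1/2}}\lesssim\ep+D,\qquad\|V'\|_2\lesssim\ep^2.
\end{equation*}
We take the five terms of \eqref{weq} in order.

\emph{Dissipation.} The quadratic form $-2\langle|\nabla|w,w\rangle_{H^1}+\|w'\|_2^2-\|w\|_2^2$ has symbol
\begin{equation*}
-2|\xi|(1+\xi^2)+\xi^2-1=-(1+|\xi|)(1+\xi^2)-|\xi|(1-|\xi|)^2\le-(1+\xi^2)^{3/2},
\end{equation*}
so it is at most $-D^2$.

\emph{Transport.} Since $V$ is bounded, we may integrate by parts. After that its size plays no role:
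\begin{equation*}
|\langle Vw',w\rangle_{H^1}|=\frac12\Big|\int_\R V'\big((w')^2-w^2\big)\,dx\Big|\le\|V'\|_2\big(\|w'\|_4^2+\|w\|_4^2\big)\lesssim\ep^2D^2.
\end{equation*}

\emph{Error of the rigid motion.} By \eqref{free1} and \eqref{drift},
\begin{equation*}
\|(V-\dot b_j)u_j'\|_{H^1}\lesssim\|V'\|_2\|u_j'\|_\infty+\ep^2\ep_j\Big\|\frac{\log(2+|x|)}{1+|x|}\Big\|_2\lesssim\ep^2\ep_j.
\end{equation*}
The sum over $j$ therefore contributes $O(\ep^3D)$.

\emph{Variable diffusion coefficient.} We have $\|1-F(f)\|_X\lesssim\ep^2$. So multiplication by $1-F(f)$ has norm $O(\ep^2)$ on $L^2$ and on $H^1$, and by interpolation on $H^{1/2}$. Hence
\begin{equation*}
\big|\langle(1-F(f))|\nabla|f,w\rangle_{H^1}\big|\lesssim\ep^2\|f'\|_{H^{1/2}}D\lesssim\ep^3D+\ep^2D^2.
\end{equation*}

\emph{Remainder.} By \eqref{quasibounds},
\begin{equation*}
|\langle\cR[f],w\rangle_{H^1}|\lesssim\ep(\ep^2+D^2)\|w\|_{H^1}\le\ep^3D+\ep^2D^2.
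\end{equation*}

Altogether, the left side of \eqref{energy} is at most $-D^2+C\ep^2D^2+C\ep^3D\le-\frac12D^2+C_0\ep^6$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Construction of the solution}
We prove Theorem~\ref{thm:rigid} by Friedrichs' method. Let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$, and consider the ordinary differential equation in $\Pi_nL^2$
\begin{equation}\label{ode}
\partial_tw_n=\Pi_n\big(\cA[u+w_n]-\partial_tu\big),\qquad w_n(1/n)=0.
\end{equation}
By Lemma~\ref{lem:finite}(b) it has a solution, which continues as long as it stays bounded. Let $e(t):=\|w_n(t)\|_{E_t}^2$. Since $\Pi_n$ is self-adjoint on $E_t$, Lemma~\ref{lem:energy} gives
\begin{equation*}
t\dot e\le-\tfrac12e+C_0\ep^6\qquad\text{as long as }e\le\ep^2.
\end{equation*}
As $e(1/n)=0$ and $2C_0\ep^6<\ep^2$, the solution exists for all $t\ge1/n$ and satisfies $e\le2C_0\ep^6$.

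On compact subintervals of $(0,\infty)$, the $w_n$ are bounded in $H^1$, and the $\partial_tw_n$ are bounded in $L^2$ by Lemma~\ref{lem:finite}(b). By the last inequality in \eqref{el1}, the $w_n$ are then equicontinuous in $(t,x)$. A subsequence converges locally uniformly on $(0,\infty)\times\R$ to a function $w$ with $\|w(t)\|_{E_t}^2\le2C_0\ep^6$. Set $h:=u+w$ for $t>0$ and $h(0):=h_0$. Lemma~\ref{lem:finite}(c), dominated convergence in time and the strong convergence $\Pi_n\to I$ allow us to pass to the weak limit in the integral form of \eqref{ode}. We obtain
\begin{equation}\label{integral}
h(t)=h(s)+\int_s^t\cA[h(\tau)]\,d\tau,\qquad0<s<t.
\end{equation}

By \eqref{drift}, $\|h\|_\infty\lesssim\ep$, and condition (i) of Definition~\ref{def:sol} holds with $\gamma=1/2$. By \eqref{free2} and Lemma~\ref{lem:finite}(a),
\begin{equation*}
\|h(t)-h_0\|_2\lesssim t^{1/2}+t^{-1/2}\max_j|b_j(t)|\lesssim_{\cC,p}t^{1/2}\log(2+1/t).
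\end{equation*}
With \eqref{Vfinite} this gives (ii). By Lemma~\ref{lem:div} we may now let $s\to0$ in \eqref{integral}, which gives (iii). Theorem~\ref{thm:rigid} is proved.\qed

\subsection{Determining $q$ from the initial data}
To obtain \eqref{form} we glue the translations together. In this subsection constants may depend on $\cC$. Choose $0<d_0\le1/4$ with $2d_0\le|a_i-a_j|$ for all $i\ne j$, and a smooth $\chi:\R\to[0,1]$ supported in $(-d_0,d_0)$ and equal to $1$ on $[-d_0/2,d_0/2]$. Define
\begin{equation}\label{qdef}
q(t,x):=\sum_j\beta_j(t)\chi(x-a_j),\qquad\beta_j(t):=\frac t\pi\int_{t<|\alpha|<1}F(h_0^*(a_j,\alpha))\frac{d\alpha}\alpha,
\end{equation}
with $\beta_j(0):=0$. Then $\beta_j$ and $q$ vanish for $t\ge1$. For $t\le1$, \eqref{el3} gives
\begin{equation}\label{qsize}
|\beta_j|+|q|+|\partial_xq|\lesssim\ep^2t\log(1/t)\lesssim\ep^2t^{1/2}.
\end{equation}
Since $\Phi_{\le0}=1$ on the support of $q$, the bounds \eqref{qbounds} follow. We fix $\ep_0=\ep_0(\cC)$ so small that $|\beta_j|,|q|\le d_0/4$ and $|\partial_xq|\le1/2$. In particular $x\mapsto x+q(t,x)$ is a diffeomorphism.

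We first replace $b_j$ by $\beta_j$. We have $|V_s[h_0]-V_t[h_0]|\lesssim\ep^2\log(t/s)$ for $s<t$, so by Lemma~\ref{lem:finite}(a)
\begin{equation*}
|b_j-\beta_j|=\Big|\int_0^t\big(V_s[h_0]-V_t[h_0]\big)(a_j)\,ds+tV_{\max\{t,1\}}[h_0](a_j)\Big|\lesssim_p\ep t.
\end{equation*}
By \eqref{free2}, $\|u_j(t)-U_j(t,\cdot-a_j+\beta_j)\|_{E_t}\lesssim_p\ep\ep_j$.

We next replace $\beta_j$ by $q$. The difference
\begin{equation*}
D_j(t,x):=U_j(t,x-a_j+\beta_j(t))-U_j(t,x-a_j+q(t,x))
\end{equation*}
vanishes if $t\ge1$ or $|x-a_j|\le d_0/2$. Elsewhere, the segment joining the two arguments stays at distance at least $|x-a_j|/2$ from the origin. There \eqref{free1} and \eqref{qsize} give
\begin{equation*}
|D_j|+t|D_j'|\lesssim\frac{\ep^2\ep_jt^{1/2}}{|x-a_j|},\qquad\text{and hence}\qquad\|D_j(t)\|_{E_t}\lesssim\ep^2\ep_j.
\end{equation*}

Now define $\zeta$ by
\begin{equation*}
\zeta(t,x-a_1+q(t,x))=h(t,x)-\sum_jU_j(t,x-a_j+q(t,x)).
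\end{equation*}
The right side vanishes at $t=0$. By the last two estimates and Theorem~\ref{thm:rigid}, its $E_t$ norm is $\lesssim_p\ep^2$. The same holds for $\zeta(t)$, because $|\partial_xq|\le1/2$. Finally,
\begin{equation*}
2^{k/2}\|P_k\zeta\|_2\lesssim\min\big\{2^{k/2}\|\zeta\|_2,\,2^{-k/2}\|\zeta'\|_2\big\}\le\min\{2^kt,(2^kt)^{-1}\}^{1/2}\|\zeta\|_{E_t},
\end{equation*}
so $\|\zeta\|_{Z_2}\lesssim_p\ep^2$. Take $g_1:=U_1+\zeta$ and $g_j:=U_j$ for $j\ge2$. With Lemma~\ref{lem:free}, this proves all of Theorem~\ref{thm:main} except uniqueness.

\subsection{Uniqueness}
Our solution satisfies $\|h\|_\infty\lesssim\ep$, so the next lemma completes the proof of Theorem~\ref{thm:main}. It even gives uniqueness among solutions bounded by a small multiple of $1/\ep$.

\begin{lemma}\label{lem:unique}
Let $h$ and $\tilde h$ be solutions of \eqref{muskat} with the same initial data, and suppose that $\|h\|_\infty(\|h\|_\infty+2\|\tilde h\|_\infty)\le1$. Then $h=\tilde h$.
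\end{lemma}

\begin{proof}
Constants may depend on both solutions, and we may assume that (i) holds for both with the same $\gamma$. Set $c(t):=V_1[h(t)](0)$, $\tilde c(t):=V_1[\tilde h(t)](0)$ and
\begin{equation*}
m(t):=|c(t)|+|\tilde c(t)|+\log(2+1/t)\in L^1_{\rm loc}([0,\infty)).
\end{equation*}
By (iii) the solutions are weakly continuous in time. By (i) they are then continuous on $(0,\infty)\times\R$, and by dominated convergence so are $N[h]$ and $N[\tilde h]$.

\textbf{Step 1.} We derive a linear equation for the difference of the two interfaces. Let $z_0(t):=\int_0^t(B[\tilde h]-B[h])\,ds$. By Lemma~\ref{lem:div}, $\partial_xz_0=\tilde h-h$, and the integrand is $O(m(s)\log(2+|x|))$. So $\tilde h^*-h^*=\delta_\alpha z_0/\alpha$, which at $x=0$ is $O(\log(2+|\alpha|)/|\alpha|)$ on bounded time intervals. Consequently
\begin{equation*}
\kappa(t):=\frac1\pi\int_{|\alpha|>1}\big[\tilde h^*F(\tilde h^*)-h^*F(h^*)\big](t,0,\alpha)\frac{d\alpha}\alpha
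\end{equation*}
converges absolutely, is locally bounded on $[0,\infty)$, and is continuous for $t>0$. Put $z:=z_0-\int_0^t\kappa\,ds$. If $t>0$ is a Lebesgue point of $c$ and $\tilde c$, then $\partial_tz(t,x)$ exists for every $x$, and \eqref{flux} gives
\begin{equation*}
\partial_tz=\frac1\pi\pv\int_\R\big[\Psi(\tilde h,\tilde h^*)-\Psi(h,h^*)\big]\frac{d\alpha}\alpha.
\end{equation*}
The bracket equals $F(\tilde h^*)(\tilde h-h)-K\,(\tilde h^*-h^*)$, where
\begin{equation*}
K:=\big(1+h(h^*+\tilde h^*)-h^*\tilde h^*\big)F(h^*)F(\tilde h^*)
\end{equation*}
is bounded, and is nonnegative by hypothesis. Thus
\begin{equation*}
\partial_tz=Lz,\qquad Lv:=V[\tilde h]\,v'-\frac1\pi\pv\int_\R K\,\delta_\alpha v\,\frac{d\alpha}{\alpha^2}.
\end{equation*}

\textbf{Step 2.} The weight $\rho(x):=\langle x\rangle^{1/2}$ satisfies $|L\rho|\lesssim m(t)\rho$. For the first term of $L$ this follows from \eqref{Nbound} and $|\rho'|\le1$. In the integral, we use $|\delta_\alpha\rho|\le|\alpha|^{1/2}$ for $|\alpha|>1$. For $|\alpha|<1$ we use
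\begin{equation*}
\delta_\alpha\rho=\alpha\rho'+O(\alpha^2),\qquad|K(t,x,\alpha)-K(t,x,-\alpha)|\lesssim\min\{1,(|\alpha|/t)^\gamma\},
\end{equation*}
so this range contributes $O(\log(2+1/t))$.

\textbf{Step 3.} Let $\mu(t):=\max_x|z(t,x)|/\rho(x)$. The maximum is attained because $z$ grows at most logarithmically. Since $|\partial_tz|\lesssim m(t)\rho$ on bounded time intervals, $\mu$ is absolutely continuous on them, with $\mu(0)=0$. We differentiate it as in \cite{CE}. Let $t>0$ be a Lebesgue point of $c$ and $\tilde c$ at which $\dot\mu$ exists, and let $x_0$ be a maximum point. Replacing $z$ by $-z$ if necessary, we have $z(t,x_0)=\mu(t)\rho(x_0)$.

The function $z-\mu\rho$ is nonpositive and vanishes at $(t,x_0)$. At that point its derivatives in $t$ and $x$ vanish, and $\delta_\alpha(z-\mu\rho)\ge0$ for all $\alpha$. As $K\ge0$, we get $L(z-\mu\rho)\le0$ there, and so
\begin{equation*}
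\dot\mu\,\rho=\partial_tz=Lz\le\mu L\rho\le Cm\,\mu\,\rho\qquad\text{at }(t,x_0).
\end{equation*}
By Gronwall's inequality $\mu\equiv0$. Hence $\tilde h-h=\partial_xz=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW}
H.~Abels, B.-V. Matioc, and C.~Walker.
Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$.
{\em Preprint, arXiv:2612.15014}, 2026.

\bibitem{AL}
T.~Alazard and O.~Lazar.
Paralinearization of the Muskat equation and application to the Cauchy problem.
{\em Arch. Ration. Mech. Anal.}, 237(2):545--583, 2020.

\bibitem{AN}
T.~Alazard and Q.-H. Nguyen.
Endpoint Sobolev theory for the Muskat equation.
{\em Comm. Math. Phys.}, 397(3):1043--1102, 2023.

\bibitem{Cam}
S.~Cameron.
Global well-posedness for the two-dimensional Muskat problem with slope less than 1.
{\em Anal. PDE}, 12(4):997--1022, 2019.

\bibitem{CNX}
K.~Chen, Q.-H. Nguyen, and Y.~Xu.
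The Muskat problem with $C^1$ data.
{\em Trans. Amer. Math. Soc.}, 375(5):3039--3060, 2022.

\bibitem{CE}
A.~Constantin and J.~Escher.
Wave breaking for nonlinear nonlocal shallow water equations.
{\em Acta Math.}, 181(2):229--243, 1998.

\bibitem{CCGS}
P.~Constantin, D.~C\'ordoba, F.~Gancedo, and R.~M. Strain.
On the global existence for the Muskat problem.
{\em J. Eur. Math. Soc.}, 15(1):201--227, 2013.

\bibitem{CGSV}
P.~Constantin, F.~Gancedo, R.~Shvydkoy, and V.~Vicol.
Global regularity for 2D Muskat equations with finite slope.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34(4):1041--1074, 2017.

\bibitem{CG07}
D.~C\'ordoba and F.~Gancedo.
Contour dynamics of incompressible 3-D fluids in a porous medium with different densities.
{\em Comm. Math. Phys.}, 273(2):445--471, 2007.

\bibitem{CG09}
D.~C\'ordoba and F.~Gancedo.
A maximum principle for the Muskat problem for fluids with different densities.
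{\em Comm. Math. Phys.}, 286(2):681--696, 2009.

\bibitem{CL}
D.~C\'ordoba and O.~Lazar.
Global well-posedness for the 2D stable Muskat problem in $H^{3/2}$.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 54(5):1315--1351, 2021.

\bibitem{GGHP}
E.~Garc\'ia-Ju\'arez, J.~G\'omez-Serrano, S.~V. Haziot, and B.~Pausader.
Desingularization of small moving corners for the Muskat equation.
{\em Ann. PDE}, 10(2):Paper No.~17, 2024. Statements are quoted from arXiv:2305.05046.

\bibitem{GGNP}
E.~Garc\'ia-Ju\'arez, J.~G\'omez-Serrano, H.~Q. Nguyen, and B.~Pausader.
Self-similar solutions for the Muskat equation.
{\em Adv. Math.}, 399:Paper No.~108294, 2022.

\bibitem{Hed}
L.~I. Hedberg.
On certain convolution inequalities.
{\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{MS}
V.~Maz'ya and T.~Shaposhnikova.
On pointwise interpolation inequalities for derivatives.
{\em Math. Bohem.}, 124(2--3):131--148, 1999.

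\bibitem{Ng}
H.~Q. Nguyen.
Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$.
{\em Adv. Math.}, 394:Paper No.~108122, 2022.

\end{thebibliography}

\end{document}
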